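\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ls}{\lesssim}
\newcommand{\ti}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}

\title[The 4NLS on the torus below $H^1$]{Well-posedness below $H^1$ and sharp thresholds for the fourth order nonlinear Schr\"odinger type equations on the torus}
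\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fourth order nonlinear Schr\"odinger type equations, after a renormalization of the phase, are locally well-posed in $H^s(\T)$ for $s\ge5/7$ with arbitrary real coefficients. Under the condition with which T.~Kato obtained $s\ge1$, we reach $s\ge4/7$. In divergence form, no renormalization is needed and uniqueness is unconditional. The flow is H\"older continuous in $L^2$ on bounded sets of $H^s$. Outside an explicit algebraic set of coefficients, both exponents are optimal for this property.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem on $\T=\R/2\pi\Z$, with data $u(0)=\vp\in H^s(\T)$, for
\begin{equation}\label{eq}
\begin{split}
i\p_tu+\p_x^4u=\mathcal N(u):={}&-\tfrac38\la_1|u|^4u+\la_2\bar u(\p_xu)^2+\la_3u|\p_xu|^2\\
&+\la_4u^2\p_x^2\bar u+\la_5|u|^2\p_x^2u,
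\end{split}
\end{equation}
where $\la_1,\dots,\la_5\in\R$. Up to lower order terms, this is the vortex filament model of Fukumoto and Moffatt \cite{FM}. It is completely integrable when $(\la_1,\la_2,\la_3,\la_5)=(4\la_4^2,3\la_4,2\la_4,4\la_4)$. We give $\T$ measure one and put
\begin{gather*}
E_1(u)=\int_\T|u|^2dx,\qquad E_2(u)=\operatorname{Im}\int_\T\bar u\,\p_xu\,dx,\\
\beta=\la_5(\la_2+\la_4-\la_5),\quad \gamma=\la_2-\la_3+\la_4+\la_5,\quad \kappa=2\la_4+\la_5-\la_3.
\end{gather*}
The quantity $\la_5E_1$ is conserved when $\beta=0$.

Segata \cite{Se} proved local well-posedness in $H^m(\T)$ for integers $m\ge4$, and Onodera \cite{On} treated systems at high regularity. The closest work is that of Kato \cite{Ka}, who proved unconditional well-posedness for $s\ge1$ when $\beta=0$. He pointed out two obstacles below $H^1$. First, iteration fails because of a cubic resonance. Second, $\mathcal N(u)$ is not defined, except in the \emph{divergence case}
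\begin{equation}\label{div}
\la_2=\la_5,\quad\kappa=0,\qquad\text{where}\quad
\mathcal N(u)=-\tfrac38\la_1|u|^4u+\p_x(\la_4u^2\p_x\bar u+\la_5|u|^2\p_xu).
\end{equation}
In that case he left the optimality of $s=1$ open. Adams \cite{Ad} suggested renormalization as a route to well-posedness for periodic equations of this kind.

If $u$ is a smooth solution of \eqref{eq}, then $\exp(-i\kappa\int_0^t\|\p_xu\|_{L^2}^2dt')u$ solves
\begin{equation}\label{ren}
i\p_tu+\p_x^4u=\mathcal N(u)+\kappa\|\p_xu\|_{L^2}^2u.
\end{equation}
The two equations are equivalent in $H^1$, and identical if $\kappa=0$. Our results concern the exponent
\[
s_*=4/7\quad\text{if }\beta=0,\qquad s_*=5/7\quad\text{if }\beta\ne0.
\]

\begin{thm}\label{thm1}
Let $\la_1,\dots,\la_5\in\R$ and $r>0$, and let $\mathcal B$ be the open ball of radius $r$ about $0$ in $H^{s_*}(\T)$. There is $T=T(r)>0$ such that the following hold.

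{\upshape(i)} Each smooth $\vp\in\mathcal B$ has a unique smooth solution of \eqref{ren} on $[-T,T]$. For every $s\ge s_*$, the solution map extends uniquely to a continuous map $\mathcal B\cap H^s\to C([-T,T]:H^s)$. Every $u$ in its range solves \eqref{ren} in this sense: each Fourier coefficient of the right side, evaluated at $P_{\le N}u$, converges in $\mathcal D'(-T,T)$ to that of the left side as $N\to\infty$ dyadically.

{\upshape(ii)} There is $\alpha>0$ such that $\sup_{|t|\le T}\|u(t)-\ti u(t)\|_{L^2}\le C(r)\|\vp-\ti\vp\|_{L^2}^\alpha$ for $\vp,\ti\vp\in\mathcal B$.

{\upshape(iii)} In the case \eqref{div}, $u$ is the only distributional solution of \eqref{eq} in $C([-T,T]:H^{s_*})$ with data $\vp$. For all coefficients, solutions in $C([-T,T]:H^1)$ are unique.
\end{thm}

\begin{thm}\label{thm2}
Assume that $\gamma\la_5\ne0$, and that $\beta\ne0$ or $9\la_1\ne\la_5^2+4\la_4(\la_4+\kappa)$. Let $s<s_*$. Then there are $t_j\to0+$ and smooth solutions $u_j,\ti u_j$ of \eqref{ren} on $[0,t_j]$, uniformly bounded in $H^s$, such that
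\[
\frac{\|u_j(t_j)-\ti u_j(t_j)\|_{H^{-m}}}{\|u_j(0)-\ti u_j(0)\|_{H^m}^{\alpha}}\longrightarrow\infty\qquad\text{for all }m,\alpha>0.
\]
\end{thm}

\begin{rem}
(i) The renormalization is needed when $\kappa\neq0$. If smooth data tend to $\vp\in\mathcal B\setminus H^1$, then $\inf_t\|\p_xu(t)\|_{L^2}\to\infty$ by \eqref{apriori}, so the removed phase diverges.

(ii) Theorem~\ref{thm2} is a Hadamard instability in the sense of M\'etivier \cite{Me}. It shows that $s_*$ is optimal in Theorem~\ref{thm1}(ii). We do not decide whether a merely continuous flow exists below $s_*$. Nor do we find the threshold for the excluded coefficients, which include the integrable ones.
\end{rem}

The main difficulty is the resonant term $\gamma k^2|u_k|^2u_k$, where $u_k$ is a Fourier coefficient. Below $H^1$, the phase of $u_k$ is very sensitive to $|u_k|^2$. For the modified KdV equation this was overcome by smoothing estimates for $|u_k|^2$ in \cite{TT,NTT,MPV}, and by integrability in \cite{KM}. Following the first idea, we prove a Lipschitz estimate for the distance
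\begin{equation}\label{dist}
d(v,\ti v)=\|v-\ti v\|_{H^{s-2}}+\sum_k\big||v_k|^2-|\ti v_k|^2\big|.
\end{equation}
As in \cite{TT,BIT,Ka}, we use the normal form reduction. We perform it one dyadic scale at a time, from high to low, so that $|\p_xu|^2$ never has to be defined. The worst remaining interaction has two frequencies of size $N$ and two of size $N^{3/4}$. An extension of Kato's cancellation property shows that its coefficient is $O(N^\nu)$, where
\[
\nu=0\quad\text{if }\beta=0,\qquad\nu=1/2\quad\text{if }\beta\ne0.
\]
Its Lipschitz constant is $N^{2+\nu-7s/2}$, and $7s_*/2=2+\nu$. For $s<s_*$ it drives a fast pendulum, whose hyperbolic point gives Theorem~\ref{thm2}. Pendulum dynamics from six-wave resonances was found for the quintic NLS by Gr\'ebert and Thomann \cite{GT}.

From now on we identify functions with their sequences of Fourier coefficients and write $\|v\|_s=\|\langle k\rangle^sv_k\|_{l^2}$. Products, moduli and conjugates of sequences are termwise. The letter $\e$ denotes small positive absolute constants. We fix $s_0=0.57<4/7$ and assume $s_0\le s\le5/7$ unless stated otherwise.

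\section{Notation and preliminary lemmas}

For odd $p\ge3$, let $\Gamma_p$ be the set of $(k_0,\dots,k_p)\in\Z^{p+1}$ with $\sum(-1)^jk_j=0$. We call $k_0$ the output and the other frequencies inputs. The \emph{type} of $k_j$ is the parity of $j$, and a \emph{pair} consists of two equal frequencies of opposite type. Let $N_1\ge N_2\ge\cdots$ be the numbers $\max(1,|k_j|)$ in decreasing order, so that $N_1\sim N_2$. Put
\[
\Phi=\sum(-1)^jk_j^4,\qquad\Omega=\sum(-1)^jk_j^2.
\]
A multiplier is a \emph{real} function $m$ on $\Gamma_p$. It defines a map and a norm by
\[
m(v)_{k_0}=\sum_{k_1,\dots,k_p}m\,v_{k_1}\bar v_{k_2}\cdots v_{k_p},\qquad
[m]_s=\sup_{\|a^j\|_s\le1}\sum_{\Gamma_p}|m|\prod_{j=0}^p|a^j_{k_j}|.
\]
We also allow sums of multipliers of different degrees. All degrees will be bounded by an absolute constant. We write $m'$ for the real derivative of the map. The map $(m\diamond\ti m)(v):=-i\,m'(v)[i\ti m(v)]$ again has a real multiplier.

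For dyadic $N$, we say that $m$ has \emph{scale} $N$ if $N_1\sim N$ on its support. It is \emph{negligible} if in addition $[m]_{s_0}\ls N^{-2-\e}$. Note that $[m]_s$ decreases in $s$.

\begin{lem}\label{lem1}
Let $s>1/2$.

{\upshape(i)} If $m$ has scale $N$, then $[m]_s\ls N^{-2s}\sup|m|$.

{\upshape(ii)} Substituting $\ti m$ into an input of $m$ of frequency $\ls N$ gives a multiplier of norm $\ls N^{2s}[m]_s[\ti m]_s$.

{\upshape(iii)} If $m_N$ has scale $N$, then $[\sum_N|m_N|]_s\ls\sup_N[m_N]_s$.
\end{lem}

\begin{proof}
For (i), put the two highest factors in $l^2$ and the others in $l^1$. For (ii), duality shows that $|\ti m|$ maps $H^s$ to $H^{-s}$ with multilinear norm $[\ti m]_s$. For (iii), two factors are localized to $|k|\sim N$, and we use the Schwarz inequality in $N$.
\end{proof}

On $\Gamma_3$ put $\Delta=(k_1-k_2)(k_3-k_2)$. Then $\Omega=2\Delta$ and
\begin{equation}\label{fac}
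\Phi=\Delta G,\qquad G=(k_1-k_2)^2+(k_3-k_2)^2+3(k_1+k_3)^2\sim\max_j k_j^2.
\end{equation}
Call a tuple \emph{wide} if $|\Delta|>N_1/100$, and \emph{narrow} if $0<|\Delta|\le N_1/100$. The frequencies of a narrow tuple differ by at most $N_1/50$.

When $k_1-k_2$ or $k_3-k_2$ is fixed, the sum defining $[\,\cdot\,]_s$ is bounded by a product of $l^2$ norms. Also $|\Delta|^{-1}\le(k_1-k_2)^{-2}+(k_3-k_2)^{-2}$. Hence, after restriction to $N_4\sim N_1\sim N$,
\begin{equation}\label{cub}
[\Delta^{-1}1_{\Delta\ne0}]_s\ls N^{-4s},\qquad[1_{|\Delta|\le N_1}]_s\ls N^{1/2-4s}.
\end{equation}

Let $c_1$ be a small absolute constant and
\[
\cA=\{|\Phi|\le c_1N_1^3,\ N_3\le c_1N_1\}.
\]
Let $\cC$ be the part of $\cA$ where the two largest frequencies do not form a pair. On $\Gamma_5$ put
\[
\mu=N_11_{N_6\ge N_1/2}+1_{\cC}\min(N_1/N_3,\ N_3^2N_5/N_1^2).
\]

\begin{lem}\label{lem2}
{\upshape(i)} On $\cC$, the two largest frequencies have opposite type, and $N_3\sim N_4\gtrsim N_1^{3/4}$. Moreover $[1_\cC1_{N_1\sim N}]_s\ls N^{-7s/2}$.

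{\upshape(ii)} Let $m$ have scale $N$, and let $|m|\ls1_{\cA^c}$ or $|m|\ls\mu$. Then $m\min(1,N^2/|\Phi|)$ is negligible.
\end{lem}

\begin{proof}
(i) Let $x,y$ be the two largest frequencies and $z,z'$ the next two. If $x,y$ had the same type, we would have $|\Phi|\ge N_1^4$. So their types are opposite, and $h=y-x$ satisfies $0<|h|\ls N_3$ and $|y^4-x^4|\ge|h|N_1^3$. Thus $N_3^4\gtrsim|h|N_1^3$. This gives $N_3\gtrsim N_1^{3/4}$ and $|h|\ls c_1^3N_3$, whence $N_4\sim N_3$.

Fix the remaining frequencies, which we sum in $l^1$. Given $(x,z)$, the frequency $z'$ is determined by $y$, and $|\p_y\Phi|\gtrsim N^3$. So there are $O(1)$ choices of $(y,z')$, and the same holds with the roles reversed. The Schwarz inequality gives the bound $N^{-2s}N^{-3s/2}$.

(ii) For $a^j\ge0$ let $U_j=\sum_ka^j_ke^{i(kx+k^4t)}$. Take $L^q$ norms with respect to normalized measure on $[-N^{-2},N^{-2}]\times\T$. Integration against $(1-N^2|t|)e^{it\tau}$ gives
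\[
\sum_{|\Phi-\tau|\le N^2}\prod_ja^j_{k_j}\ls\Big\|\prod_jU_j\Big\|_{L^1}.
\]
Summing over $\tau\in N^2\Z$ with the weight $\min(1,N^2/|\tau|)$ costs a factor $\log N$.

We use the planar case of \cite[Theorem 2.2]{BD}. It states that an exponential sum with $K^{-1}$-separated frequencies on a compact $C^2$ curve of positive curvature has $L^6$ mean $\ls_\eta K^\eta\|a\|_{l^2}$ on discs of radius $\gtrsim K^2$, for every $\eta>0$. Apply it to the points $(k/K,k^4/K^4)$. If $a^j$ is supported in $|k|\sim K\ls N$, rescaling gives
\[
\|U_j\|_{L^6}\ls N^\eta(N/K)^{1/3}\|a^j\|_0.
\]
If $a^i,a^j$ are supported in $|k|\sim N$ and $|k'|\ll N$, then $\|U_iU_j\|_{L^2}\ls\|a^i\|_0\|a^j\|_0$. Indeed, for fixed $k+k'$ and fixed sign of $k$, the values $k^4+k'^4$ are $\gtrsim N^3$ apart.

Let $|m|\ls1_{\cA^c}$. The region $|\Phi|>c_1N_1^3$ contributes $N^{-1-2s}$. Elsewhere $N_3>c_1N_1$, and then $N_4\gtrsim N$ by compactness, because by \eqref{fac} no real tuple with exactly three nonzero entries has $\Phi=0$. Four $L^6$ norms give $N^{-4s+}$.

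The first part of $\mu$ contributes $N^{1-6s+}$. For the second, localize $N_3\sim L$ and $N_5\sim L'$. Put the first and fifth factors together in $L^2$, the second, third and fourth in $L^6$, and the last in $L^\infty$. Since $\mu\ls(N/L)^{1-s}(L^2L'/N^2)^s$ and $L\gtrsim N^{3/4}$, we get
\[
N^{-4s+}(N/L)^{5/3-s}\ls N^{5/12-17s/4+}.
\]
At $s=s_0$ all four exponents are less than $-2$.
\end{proof}

\section{The normal form reduction}

As in \cite{Ka}, put $v(t,x)=u(t,x+(\la_3-2\la_2)\int_0^tE_2(u)dt')$. Since $E_2$ is translation invariant, this is a homeomorphism of $C([-T,T]:H^s)$ for every $s\ge1/2$. The cubic symbol is
\[
q(k_1,k_2,k_3)=\la_2k_1k_3-\tfrac{\la_3}2(k_1+k_3)k_2+\la_4k_2^2+\tfrac{\la_5}2(k_1^2+k_3^2).
\]
It satisfies $q(k,k,k)=\gamma k^2$ and
\begin{equation}\label{qres}
2q(j,j,k)=\la_5k^2+(2\la_2-\la_3)jk+\kappa j^2.
\end{equation}
Therefore \eqref{ren} becomes
\begin{equation}\label{v}
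\dot v=i\cL v+i(R+Q+F)(v),\qquad\cL=k^4+\la_5Mk^2,\quad M=E_1(v(t)),
\end{equation}
where $R(v)_k=-\gamma k^2|v_k|^2v_k$, $Q=q1_{\Delta\ne0}$, and $F=\frac38\la_1$ on $\Gamma_5$.

Let $Q_N$ be the restriction of $Q$ to wide tuples with $N_1\le N$ and narrow tuples with $N_1\le8N$. Let $B_N^\sharp$ and $B_N^\flat$ be the wide and narrow parts of $(Q_N-Q_{N/2})/\Phi$. For $\bullet\in\{\sharp,\flat\}$ define the quintic multipliers
\[
W_N^\bullet=B_N^\bullet\diamond(R+Q_N)-(R+Q_{N/2})'B_N^\bullet,\qquad W^\bullet=\sum_{N\ge1}W_N^\bullet,
\]
symmetrized over inputs of equal type. Put
\begin{gather*}
S_N^\sharp=1_{N_1\le2N}\sum_{K>N}W_K^\sharp,\qquad S_N^\flat=1_{N_1\le16N}\sum_{K>N}W_K^\flat,\\
X_N=R+Q_N+F1_{N_1\le N}+S_N^\sharp+S_N^\flat.
\end{gather*}
The multipliers $B_N^\bullet,W_N^\bullet,S_N^\bullet$ have scale $N$. Their frequencies satisfy $|k_j|\le2N$ if $\bullet=\sharp$, and $3N<|k_j|\le16N$ if $\bullet=\flat$. By \eqref{fac}, \eqref{cub} and Lemma~\ref{lem1},
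\begin{equation}\label{sizes}
\begin{gathered}
|B_N^\sharp|\ls N^{-1},\qquad|W_N^\sharp|+|S_N^\sharp|\ls N,\qquad[B_N^\flat]_s\ls N^{-4s},\\
[S_N^\flat]_s\ls N^{5/2-6s},\qquad[X_N1_{N_1\ls N}]_s\ls N^{2-2s}.
\end{gathered}
\end{equation}

Regard $M$ as a given real function of $t$. For a multiplier $Z_N$ of scale $N$ put
\begin{equation}\label{Y}
Y_N=X_N-X_{N/2}\circ(\mathrm{id}+Z_N)+Z_N\diamond X_N-\Phi Z_N-\la_5M\Omega Z_N.
\end{equation}
If $\dot v=i\cL v+iX_N(v)+f$, the chain rule shows that $v^+=v+Z_N(v)$ satisfies
\begin{equation}\label{step}
\dot v^+=i\cL v^++iX_{N/2}(v^+)+f+Z_N'(v)f+iY_N(v).
\end{equation}
Only finitely many coordinates enter $Z_N$, so this needs no regularity in $x$. Write $M_N(v)=\sum_{|k|\le N}|v_k|^2$.

\begin{prop}\label{propNF}
For each $N\ge2$ there is a negligible $Z_N$, independent of $M$, such that $Y_N=Y_N^{\rm n}+Y_N^{\rm p}+Y_N^{\rm d}+Y_N^{\rm c}$. These terms have scale $N$, and:
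\begin{itemize}
\item $Y_N^{\rm n}=m_0+Mm_1+N(M-M_N(v))m_2$ with negligible $m_0,m_1,m_2$;
\item $|Y_N^{\rm p}|\ls1$, and the two largest frequencies form a pair;
\item $|Y_N^{\rm d}|\ls N^2$, and the frequencies form three pairs of size $\sim N$;
\item $|Y_N^{\rm c}|\ls N^\nu1_\cC$.
\end{itemize}
The $m_i$ and the last three terms are independent of $M$.
\end{prop}

\begin{proof}
The quintic part of $S_N^\sharp+S_N^\flat-S_{N/2}^\sharp-S_{N/2}^\flat+W_N^\sharp+W_N^\flat$ is
\[
W^\sharp1_{N<N_1\le2N}+W^\flat1_{8N<N_1\le16N}.
\]
We use Propositions~\ref{propW} and \ref{propN} below. Splitting $W^\sharp$ in proportion to the terms of its majorant, we write these two multipliers as
\[
\Phi A^\sharp+O(\mu)+O(1+N^\nu1_\cC)\qquad\text{and}\qquad\Phi A^\flat+O(\mu)+Y_N^{\rm d}.
\]
Here $|A^\sharp|\ls\min(N^{-2},N/|\Phi|)$ and $[A^\flat]_s\ls N^{-6s}$.

Put $Z^\bullet=B_N^\bullet+A^\bullet$ and $\ti Z=Z^\sharp+B_N^\flat$, so that $|\Omega\ti Z|\ls1$. Let $Y^0$ be the expression \eqref{Y} for $Z^\sharp+Z^\flat$, with its last term replaced by the bounded multiplier $-\la_5M_N\Omega\ti Z$. The cubic part of $Y^0$ vanishes, and $\Phi A^\bullet$ cancels in its quintic part.

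By the frequency supports, no composition in $Y^0$ contains both $Z^\sharp$ and one of $Z^\flat$, $S^\flat$. In a composition containing $Z^\sharp$, a factor of degree $2j+1$ is $O(N^{3-j})$ if it comes from $X$, and $O(N^{-j})$ if it comes from $Z^\sharp$. So these terms are $O(1)$ in degree seven and $O(N^{-1})$ in higher degree. The compositions of degree at least seven containing $Z^\flat$ have norm $\ls N^{5/2-8s}$ by \eqref{cub} and \eqref{sizes}. They are negligible since $s_0>9/16$.

Thus $Y^0$ is the sum of a negligible term, $Y_N^{\rm d}$, a term $Y^\mu=O(\mu)$, and a term $Y^{\rm b}=O(1+N^\nu1_\cC)$. Put
\begin{gather*}
Y_N^{\rm c}=1_\cC Y^{\rm b},\qquad Y_N^{\rm p}=1_{\cA\setminus\cC}Y^{\rm b},\qquad m=Y^\mu+1_{\cA^c}Y^{\rm b},\\
U=1_{|\Phi|>N^2}\,m/\Phi,\qquad Z_N=Z^\sharp+Z^\flat+U.
\end{gather*}
By Lemma~\ref{lem2}(ii), $m-\Phi U$ and $N^2U$ are negligible. By \eqref{sizes} and Lemma~\ref{lem1}, so are $Z_N$ and all compositions in \eqref{Y} that contain $U$. What remains is
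\[
-\la_5(M-M_N)\Omega\ti Z-\la_5M\Omega(A^\flat+U).
\]
Here $N^{-1}\Omega\ti Z$ and $\Omega U$ are negligible. So is $\Omega A^\flat$, because $|\Omega|\ls N$ on its support by \eqref{split} below.
\end{proof}

\section{Cancellation properties}

A \emph{tree} is a splitting of a tuple in $\Gamma_5$ into two triples, each containing both types. There are nine trees. A triple $\{k,k',k''\}$ in which $k,k'$ have the same type is completed by the internal frequency $k+k'-k''$ to a \emph{vertex} $V\in\Gamma_3$. We put $\Delta_V=(k-k'')(k'-k'')$ and $\Phi_V=\Delta_VG_V$. The two vertices $V,V'$ of a tree share their internal frequency. If the triple of $V$ has two frequencies of odd type, then
\begin{equation}\label{split}
\Phi=\Phi_V-\Phi_{V'},\qquad\Omega=2\Delta_V-2\Delta_{V'}.
\end{equation}

Let $q_\tau$ be the product of the values of $R+Q$ at the vertices of a tree $\tau$, their outputs being $k_0$ and the internal frequency. The definitions give
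\begin{equation}\label{trees}
3(W^\sharp+W^\flat)=-\sum_\tau q_\tau/\Phi_{V(\tau)}.
\end{equation}
Here $V(\tau)$ is the vertex that leaves $Q_N$ first as $N$ decreases, or the one containing $k_0$ in case of a tie. Trees with two $R$ vertices are omitted. The trees contributing to $W^\flat$ are those with no wide vertex. Hence the diameter $D=\max|k_i-k_j|$ is at most $N_1/20$ on the support of $W^\flat$.

\begin{prop}\label{propW}
We have $|W^\sharp|\ls|\Phi|/N_1^2+\mu+1+N_1^\nu1_\cC$.
\end{prop}

\begin{proof}
Write $N=N_1$. Since $|W^\sharp|\ls N$, we may assume $|\Phi|\le c_1N^3$ and $D>N/2$. Every contributing tree then has a wide vertex with a frequency $\gtrsim N$. By \eqref{split}, both its vertices satisfy $|\Phi_V|\gtrsim N^3$. So $R$ does not occur, and we may take either vertex for $V(\tau)$ at the cost $O(|\Phi|/N^2)$.

If all these phases are at least $c_2N^4$, then $W^\sharp=O(1)$. Suppose not. By \eqref{fac}, a real tuple with $\Phi_V=\Phi_{V'}=0$ consists of three pairs. By compactness, for small $c_2\ge c_1$, our tuple is within $N/1000$ of such a tuple.

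Since $D>N/2$, there are frequencies $x$ of odd type and $y$ of even type with the following properties. The difference $h=y-x$ satisfies $|h|\le N/500$, and $x,y$ are at distance at least $N/5$ from the convex hull of the other four frequencies. Call these $p_0,\dots,p_3$, indexed according to type. We may assume that the output is $y$ or $p_0$. The tree containing $\{y,p_1,p_3\}$ contributes $O(1)$. The other eight form two groups.

\emph{Trees separating $x$ from $y$.} Fix one of the two matchings of the $p_j$, say $h_1=p_1-p_0$ and $h_2=p_3-p_2$. It gives two trees, containing $\{x,p_1,p_0\}$ and $\{y,p_1,p_0\}$ respectively. Their vertices have phases of size $N^3|h_1|$ and $N^3|h_2|$. So either both trees are absent, or $|h_1|\sim|h_2|\ge1$. In the latter case, the two displayed vertices have
\[
\Phi_V=\pm4h_1(x^3-p_0^3)+O(N^2h_1^2)
\]
with opposite signs. Up to $O(N^3|h_1|)$, both numerators equal $q(p_0,p_0,x)q(p_2,p_2,x)$ if the output is $y$, and $q(x,x,p_0)q(p_2,p_2,x)$ if it is $p_0$. The two contributions therefore sum to $O(1)$. A special case of this cancellation is \cite[Proposition 4.1]{Ka}.

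\emph{Trees containing $\{x,y,p_j\}$.} These are absent if $h=0$, so let $h\ne0$. Then $|\Phi_V|\sim N^3|h|$ and
\[
\Phi_V=-4(-1)^jh(x^3-p_j^3)+O(N^2h^2).
\]
Replace $p_0$ by $p_0+h$. Then $\mathbf p=(p_0,\dots,p_3)$ is the other vertex of the tree with $j=0$. Put $\Delta=\Delta(\mathbf p)$, $\sigma=p_1+p_3$ and $L=\max|p_j|$. By \eqref{split},
\begin{equation}\label{shell}
L^2|\Delta|\sim N^3|h|.
\end{equation}
In particular $|h|\ls L$ and $N_3\ls L$.

Let $q_j$ be the value of $q$ at $\mathbf p$ with $p_j$ as output. Since $p_1p_3=p_0p_2+\Delta$,
\[
q_j=(-1)^j(\la_2-\la_5)\Delta+(\la_4+\la_5-\la_2)p_j^2+c'\sigma p_j+c''\sigma^2
\]
with constants $c',c''$. For smooth real $\psi$ we have $\sum(-1)^j\psi(p_j)=\Delta\psi''(\xi)$ with $\xi$ in the convex hull of the $p_j$. Consequently
\begin{equation}\label{mom}
\begin{gathered}
\sum(-1)^jq_j=2(\la_2+\la_4-\la_5)\Delta,\qquad\sum(-1)^jq_jp_j=O(|\Delta\sigma|),\\
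\Big|\sum(-1)^jq_j\psi(p_j)\Big|\ls|\Delta|\sum_{i\le2}L^i\sup|\psi^{(i)}|.
\end{gathered}
\end{equation}
The second formula uses $\sum(-1)^jp_j^3=3\Delta\sigma$.

If the output is $p_0$, the group contributes
\[
\frac{q_0}h\sum(-1)^j\psi(p_j)+O(1),\qquad\psi(z)=\frac{q(x,x,z)}{4(x^3-z^3)}.
\]
Since $|\psi''|\ls N^{-3}$, this is $O(1)$ by \eqref{shell}. If the output is $y$, it contributes
\begin{equation}\label{group}
\frac1h\sum(-1)^jq_j\psi(p_j)+O(1),\qquad\psi(z)=\frac{q(z,z,x)}{4(x^3-z^3)}.
\end{equation}
Here $|\psi^{(i)}|\ls N^{-1-i}$. If $N_3>c_1N$, then $L\sim N$, and \eqref{group} is $O(1)$ by \eqref{shell} and \eqref{mom}.

Otherwise $x,y$ are the largest frequencies, the tuple lies in $\cC$, and $L\sim N_3$. Expand $\psi$ to first order at $0$, where $\psi(0)=\la_5/(8x)$. By \eqref{mom}, the expression \eqref{group} equals
\[
\frac{\beta\Delta}{4xh}+O\Big(\frac{|\Delta\sigma|}{N^2|h|}+1\Big).
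\]
The first term is $O(|\beta|N^2/L^2)=O(N^\nu)$. The fraction in the error is $O(N/L)$ by \eqref{shell}. It is also $O(L^2N_5/N^2)$, because one of the three factors of $\Delta\sigma$ is the sum or difference of the two smallest $p_j$, and so is $O(N_5+|h|)$. Thus it is $O(\mu)$.
\end{proof}

The next proposition is a quantitative form of the classical vanishing of the six-wave amplitude of the cubic NLS; cf.\ \cite{ZS}.

\begin{prop}\label{propN}
On $N_1\sim N$ we have $W^\flat=\Phi A^\flat+O(N)+Y^{\rm d}$, with all terms supported in the support of $W^\flat$. Here $[A^\flat]_s\ls N^{-6s}$, and $Y^{\rm d}=O(N^2)$ is supported on tuples of three pairs.
\end{prop}

\begin{proof}
We always have $|W^\flat|\ls N^2$. Let $Y^{\rm d}$ be its restriction to tuples of three pairs. If there is a pair and the other four frequencies have $\Delta\ne0$, put $A^\flat=W^\flat/\Phi=O(|\Delta|^{-1})$. This has norm $\ls N^{-2s}N^{-4s}$ by \eqref{cub}.

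Suppose now that there is no pair. Let $K\ge1$ be the least $|\Delta_V|$ among all eighteen vertices. We claim that
\begin{equation}\label{claim}
|W^\flat|\ls N+\frac{|\Phi|}{K(K+|\Phi|/N^2)}.
\end{equation}
By \eqref{split}, the last term is $\ls|\Phi|\sum_\tau|\Delta_V\Delta_{V'}|^{-1}$. So the claim, \eqref{cub} and Lemma~\ref{lem1}(ii) prove the proposition.

Since $|W^\flat|\ls N^2/K$, we may assume $|\Phi|\ll N^2K$. Every tree then has $|\Delta_V|\sim|\Delta_{V'}|\gtrsim D$, because $D\le2|\Delta_V|+2|\Delta_{V'}|$. Trees with a wide vertex may be added at the cost $O(N)$. At every vertex, $q=\gamma k_0^2+O(ND)$ and $G=12k_0^2+O(ND)$.

Let $x_1,x_2,x_3$ and $y_1,y_2,y_3$ be the frequencies of odd and even type. Put $P(z)=\prod(z-x_i)$ and $\ti P(z)=\prod(z-y_j)$. The nine trees have
\[
\Delta_V=\frac{P(y_j)}{y_j-x_i},\qquad\Delta_{V'}=\frac{\ti P(x_i)}{x_i-y_j}.
\]
Hence all $|P(y_j)|$ and $|\ti P(x_i)|$ are comparable, and they are $\gtrsim KD$. From \eqref{trees},
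\[
3W^\flat=-\frac{\gamma^2k_0^2}{12}\sum_{i,j}\frac{y_j-x_i}{P(y_j)}+O\Big(N+\frac{|\Phi|}{K^2}\Big).
\]
Since $\sum x_i=\sum y_j$, the polynomial $P-\ti P$ is affine with slope $\Omega/2$. Therefore the sum equals
\[
\sum_{j<l}(y_j-y_l)\Big(\frac1{P(y_j)}-\frac1{P(y_l)}\Big)=-\frac\Omega2\sum_{j<l}\frac{(y_j-y_l)^2}{P(y_j)P(y_l)}=O\Big(\frac{|\Omega|}{K^2}\Big).
\]
Finally, \eqref{split} for a minimizing tree gives $N^2|\Omega|\ls|\Phi|+NDK\ls|\Phi|+NK^2$. This proves \eqref{claim}.
\end{proof}

\section{Main estimates}

Let $\|v(t)\|_s\le r$ and $M=E_1(v(t))$. Suppose that, for a large dyadic $N^*$,
\begin{equation}\label{trunc}
\dot v=i\cL v+iX_{N^*}(v)+e.
\end{equation}
When $e=0$ we call this the \emph{truncated equation}. Put $v^{N^*}=v$ and $f^{N^*}=0$. For $N_0<N\le N^*$ define
\[
v^{N/2}=v^N+Z_N,\qquad f^{N/2}=f^N+Z_N'f^N+iY_N.
\]
Here and below, $Z_N,Z_N',Y_N$ are evaluated at $v^N$. We take $N_0$ large in terms of $r$ and the weight $\rho$ in use. Constants may depend on $r$ and $N_0$, but not on $N^*$.

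By \eqref{step}, $w=v^{N_0}$ satisfies
\begin{equation}\label{w}
\dot w_k=i\omega_kw_k+g_k+e_k',\qquad\omega_k=k^4+\la_5Mk^2-\gamma k^2|w_k|^2.
\end{equation}
Here $g=f^{N_0}+i(X_{N_0}-R)(w)$, and $e'$ is the image of $e$ under the maps $\mathrm{id}+Z_N'$. The polynomial $X_{N_0}-R$ involves only $|k|\le16N_0$. Telescoping gives
\begin{equation}\label{tel}
\bar wg=\sum_N\big(i\overline{v^N}Y_N+\overline{v^N}Z_N'f^N+\overline{Z_N}f^{N/2}\big)+i\bar w(X_{N_0}-R)(w).
\end{equation}

Call a weight $\rho$ \emph{admissible} if it is positive, even, nondecreasing in $|k|$ and satisfies $\rho(2k+1)\ls\rho(k)$, or if $\rho(k)=\langle k\rangle^{-s}1_{k\ne-1}$. Put $\|v\|_\rho=\|\rho v\|_{l^2}$ and $a=\sup_N|v^N|$.

\begin{prop}\label{propA}
For admissible $\rho$ we have $\frac12\|v\|_\rho\le\|w\|_\rho\le2\|v\|_\rho$ and
\[
\|a\|_\rho+\sup_N\|f^N\|_\rho+\|g\|_\rho\ls\|v\|_\rho.
\]
\end{prop}

\begin{proof}
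Every tuple with $\rho(k_0)\neq0$ has an input with $\rho(k_0)\langle k_0\rangle^s\langle k_j\rangle^s\ls N_1^{2s}\rho(k_j)$. Indeed, take the largest input for the first kind of weight, and any input $k_j\ne-1$ for the second. By duality and Lemma~\ref{lem1}(iii), multipliers $m_N$ of scale $N$ satisfy
\[
\Big\|\sum_N|m_N|(a^1,\dots,a^p)\Big\|_\rho\ls\sup_NN^{2s}[m_N]_s\sum_j\|a^j\|_\rho\prod_{i\ne j}\|a^i\|_s.
\]
For $Z_N$ the constant is $O(N^{-\e})$. Summing the increments gives the claims on $w$ and $a$.

Next, $\|v-v^N\|_{-s}\ls N^{-2}$, so $|M-M_N(v^N)|\ls N^{-1}$. Proposition~\ref{propNF} and Lemma~\ref{lem2}(i) now give $[Y_N]_s\ls N^{-2s}$. Hence $\|\sum_N|Y_N|\|_\rho\ls\|v\|_\rho$. The discrete Gronwall inequality bounds $f^N$, first in $H^s$ and then in $\|\cdot\|_\rho$.
\end{proof}

Now take two such functions $v,\ti v$. Let $\de$ denote the difference of corresponding quantities, let $d=d(v,\ti v)$ be as in \eqref{dist}, and let $a$ be the sum of the two majorants. We single out the terms supported in $\cC$ by setting
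\[
J=\sum_N\re(i\overline{v^N}Y_N^{\rm c}),\qquad
\cK=\Big\|\sum_N|\de Y_N^{\rm c}|\Big\|_{-1}+\sum_N\|\de(\overline{v^N}Y_N^{\rm c})\|_{l^1}.
\]

\begin{prop}\label{propD}
We have $\|e'\|_{s-2}\ls\|e\|_{s-2}$ and
\begin{gather}
\big\|\sup_N|\de(v^N-w)|\big\|_{-s}+\big\|\sup_N|\de(|v^N|^2-|w|^2)|\big\|_{l^1}\le d/2,\label{d1}\\
|\de g_k|\ls|\de w_k|+z_k\quad\text{with}\quad\|z\|_{-1}\ls d+\cK,\label{d2}\\
\|\de\re(\bar wg)\|_{l^1}\ls d+\cK,\qquad|\de(\re(\bar wg)-J)_k|\ls d+\langle k\rangle^{-\e}\cK.\label{d3}
\end{gather}
If $s=s_*$, then $\cK\ls d$.
\end{prop}

\begin{proof}
If $m$ has scale $N$, then for every $i$
\begin{equation}\label{rough}
\sum_{\Gamma_p}|m|\prod_j|a^j_{k_j}|\ls N^2[m]_s\|a^i\|_{s-2}\prod_{j\ne i}\|a^j\|_s.
\end{equation}
For negligible $m$ the constant is $O(N^{-\e})$. Apply this to $Z_N$, using $|v^{N/2}|^2-|v^N|^2=\re(\overline{Z_N}(v^N+v^{N/2}))$. We obtain the bound for $e'$ and \eqref{d1}. In particular,
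\[
b=\sup_N|\de v^N|,\quad b'=\sup_N\big|\de|v^N|^2\big|\qquad\text{satisfy}\qquad\|b\|_{s-2}+\|b'\|_{l^1}\ls d.
\]
For $s=s_*$ we have $[Y_N^{\rm c}]_s\ls N^{-2}$. Then \eqref{rough}, summed as in Lemma~\ref{lem1}(iii), gives $\cK\ls d$.

We claim that for $\bullet\in\{\rm n,p,d\}$,
\begin{equation}\label{types}
\sum_N|\de Y_N^\bullet|\ls b+z,\quad\|z\|_{-s}\ls d,\qquad
\sum_N\|\de\re(i\overline{v^N}Y_N^\bullet)\|_{l^1}\ls d.
\end{equation}
For $Y_N^{\rm n}$ this follows from \eqref{rough}. Its scalar coefficients are $O(1)$, and their differences are $O(Nd)$ and contribute $O(N^{-1}d)$.

Consider $Y_N^{\rm p}$, multiplied by $\overline{v^N}$ or by a test sequence in $H^s$. Suppose that the pair does not involve the test sequence. Then each monomial is $|v_k^N|^2$, with $|k|\sim N$, times a monomial whose frequencies have alternating sum zero. The difference is at most
\[
C\|b'1_{|k|\sim N}\|_{l^1}+CN^{-2s}\|b1_{|k|\ls N}\|_{-s}\ls\|b'1_{|k|\sim N}\|_{l^1}+N^{2-4s}d,
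\]
which is summable in $N$.

The rest of $Y_N^{\rm p}$, and all of $Y_N^{\rm d}$, has the form $1_{|k|\sim N}\chi_kv_k^N$ with $|\chi_k|\ls1$ and $|\de\chi_k|\ls N^{2-2s}d$. Its difference is $\ls1_{|k|\sim N}(b_k+N^{2-2s}a_kd)$. This suffices since $2-3s\le s$. For $Y_N^{\rm d}$ the factor $\chi_k$ is real, so $\re(i\overline{v^N}Y_N^{\rm d})=0$. This proves \eqref{types}.

By \eqref{rough}, $\|\de(Z_N'f^N)\|_{-s}\ls N^{-\e}(d+\|\de f^N\|_{s-2})$. The discrete Gronwall inequality gives $\|\de f^N\|_{s-2}\ls d+\cK$. Together with \eqref{d1} and \eqref{types}, this gives \eqref{d2}. The terms of \eqref{tel} containing $Z_N$ are supported in $|k|\ls N$, and by \eqref{rough} their differences are $O(N^{-\e}(d+\cK))$ in $l^1$. This gives \eqref{d3}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

\emph{Smooth solutions.} With data $P_{\le N^*}\vp$, the truncated equation is a finite system of ordinary differential equations. Since $\omega_k$ is real, Proposition~\ref{propA} gives
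\[
\|v(t)\|_\rho\le4\|v(t')\|_\rho+C\Big|\int_{t'}^t\|v\|_\rho\Big|
\]
as long as $v$ stays in a fixed ball of $H^s$. A continuity argument with $\rho=\langle k\rangle^s$ gives an existence time $T$ depending only on a bound for $\|\vp\|_s$. Then, for every admissible $\rho$,
\begin{equation}\label{apriori}
\|v(t)\|_\rho\sim\|v(0)\|_\rho\qquad(|t|\le T).
\end{equation}
For smooth $\vp$, the Arzel\`a--Ascoli theorem yields a smooth solution of \eqref{v} satisfying \eqref{apriori} as $N^*\to\infty$.

\emph{Differences.} Let $v,\ti v$ solve \eqref{v} in $C([-T,T]:H^1)$, or in $C([-T,T]:H^s)$ in the case \eqref{div}. We always have $|q|\langle k_0\rangle^{s-2}\ls N_1^2\langle k_0\rangle^{-1}$. In the case \eqref{div} we have $|q|\ls|k_0|N_1$, and so $|q|\langle k_0\rangle^{s-2}\ls N_1^{2s}\langle k_0\rangle^{-s}$. By Lemma~\ref{lem1}, $|Q|(|v|)$ is bounded in $H^{s-2}$ in both cases. By dominated convergence and \eqref{sizes}, $v$ satisfies \eqref{trunc} with $e\to0$ in $L^1_tH^{s-2}$ as $N^*\to\infty$. The same holds for $\ti v$.

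From \eqref{w}, apart from terms containing $e'$,
\begin{equation}\label{dw}
\big|\p_t|\de w_k|\big|\le Ck^2a_kd+|\de g_k|,\qquad\p_t\de|w_k|^2=2\de\re(\bar w_kg_k).
\end{equation}
Integrate in time, take norms over $|k|\le K$, and apply Proposition~\ref{propD}. When $e=0$, letting $K\to\infty$ gives
\begin{equation}\label{gron}
d(t)\ls d(0)+\Big|\int_0^t(d+\cK)\Big|.
\end{equation}
For solutions of \eqref{v} we take $s=s_*$, so that $\cK\ls d$, and let $N^*\to\infty$ before $K\to\infty$. The Gronwall inequality gives
\begin{equation}\label{lip}
\sup_{|t|\le T}d(v(t),\ti v(t))\ls d(\vp,\ti\vp)\ls\|\vp-\ti\vp\|_0.
\end{equation}
This proves all the uniqueness assertions.

\emph{Extension.} Let $s\ge s_*$ be arbitrary, and let smooth $\vp_j\in\mathcal B$ converge in $H^s$. We use frequency envelopes as in \cite{KT}. There is an admissible $\rho$ with $\rho(k)\langle k\rangle^{-s}\to\infty$ and $\sup_j\|\vp_j\|_\rho<\infty$. By \eqref{apriori}, the solutions have uniformly small tails in $H^s$. By \eqref{lip}, they converge in $C([-T,T]:H^s)$. This gives the continuous extension. In the cases of (iii) the nonlinearity is continuous, so the limit is a distributional solution.

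Interpolating \eqref{lip} with the $H^{s_*}$ bound gives a H\"older estimate for $v$ in $H^{1/2}$, and hence for $E_2(v)$. Since $\|v(\cdot+h)-v\|_0\ls|h|^{1/2}\|v\|_{1/2}$, part (ii) follows.

\emph{The equation.} Let $s=s_*$. Truncated solutions satisfy $\|v^N-v\|_s\ls N^{2s-2-\e}$ and $\|f^N\|_{-s}\ls N^{-2s}$. By \eqref{sizes}, the equation for $v^N$ gives
\[
v_k(t)-v_k(0)-i\int_0^t\big(\cL v+(R+Q_N+F)(v)\big)_k\,dt'=O_k(N^{-\e}).
\]
This passes to the limits above. For fixed $k$ and large $N$ we have $Q_N(v)_k=Q(P_{\le N}v)_k$. Undoing the translation multiplies $v_k$ by a $C^1$ function of $t$. This completes the proof of (i).\qed

\section{Proof of Theorem~\ref{thm2}}

It suffices to take $s$ so close to $s_*$ that $\vartheta=\frac72(s_*-s)$ is much smaller than every $\e$ below. For a large integer $j$ and $\varsigma=\operatorname{sgn}\la_5$, put
\[
L=4j^3+12\varsigma j,\qquad n=4j^4+16\varsigma j^2+8,\qquad x=n-1,\qquad y=n+1.
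\]
Let $\mathbf k^*\in\Gamma_5$ have the frequencies $y,-1,-1$ of even type and $x,L,-L$ of odd type. Its phases are
\begin{align*}
\Phi^*&=8n^3+8n+2-2L^4=2048\varsigma j^6+O(j^4),\\
\Omega^*&=4n+2-2L^2=-32j^6+O(j^4).
\end{align*}

Take data supported in $\Sigma=\{-1,\pm L,x,y\}$ with
\[
\vp_{\pm L}=L^{-s},\qquad\vp_x=e^{i\theta_0}n^{1-s}/x,\qquad\vp_y=n^{1-s}/y.
\]
Choose $\vp_{-1}>0$ so that
\begin{equation}\label{tune}
\Phi^*+\la_5E_1(\vp)\Omega^*+2\gamma L^{2-2s}=0.
\end{equation}
Then $\vp_{-1}^2\to64/|\la_5|$, so the data are bounded in $H^s$. We work with the truncated equation, uniformly for $N^*\gg n$, on the interval $0\le t\le\La^{-2/3}$. The number $\La\sim n^{\vartheta/2}$ is fixed in Step 3.

\emph{Step 1: the moduli barely move.} By \eqref{apriori} and Proposition~\ref{propA} with the second kind of weight,
\[
\|a1_{k\ne-1}\|_{-s}+\sup_N\|f^N1_{k\ne-1}\|_{-s}\ls L^{-2s}.
\]
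So the parts of these sequences at $|k|\sim K\gg1$ have $H^s$ norm $\ls\min(1,K/L)^{2s}$. The terms of \eqref{tel} containing $Z_N$, $Y_N^{\rm n}$ or $Y_N^{\rm c}$ therefore have total $l^1$ norm
\[
\ls\sum_NN^{\vartheta-2}\min(1,N/L)^{4s}\ls L^{\vartheta-2}\sim\La^{3/2}L^{-2}.
\]
In the same way, the increments $|v^{N/2}|^2-|v^N|^2$ have total norm $O(L^{-2})$.

Real monomials do not contribute to $\re(\bar wg)$. Hence $Y_N^{\rm d}$ contributes nothing. The terms $Y_N^{\rm p}$ contribute $\ls\|a1_{k\ne-1}\|_0^2\|a1_{k\ne-1}\|_{-s}\ls L^{-4s}$. The last term of \eqref{tel} also contributes $O(L^{-4s})$. Integrating in time, we obtain
\begin{equation}\label{act}
\sum_k\sup_N\big||v_k^N(t)|^2-|\vp_k|^2\big|\ls\La^{5/6}L^{-2}.
\end{equation}
Interpolate with $\|a\|_{H^1}\ls n^{1-s}$. Since $L\sim n^{3/4}$ and $s_*<3/4$, we get
\begin{equation}\label{off}
\|a1_{\Sigma^c}\|_0\ls n^{-s},\qquad\|a1_{\Sigma^c}\|_{s+\e}\ls n^{-\e}.
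\end{equation}
For $k\in\Sigma$, both $|w_k/\vp_k|$ and $v_k^N/w_k$ are $1+O(n^{-\e})$. For the latter, note that $\sum_N|(Z_N)_k|$ is $O(\langle k\rangle^{s-2})$, and is $O(L^{-2})$ when $k=-1$.

\emph{Step 2: the resonant coefficient.} Consider a tuple in $\cC$ with all frequencies in $\Sigma$. Its two largest frequencies are $x,y$. The relation $\sum(-1)^ik_i=0$ forces $L$ and $-L$ to have the same signed multiplicity, and $|\Phi|\le c_1N_1^3$ determines it. So the tuple is $\mathbf k^*$, possibly with the types exchanged and with extra pairs at $-1$ or $\pm L$.

We compute $3W^\sharp$ at $\mathbf k^*$ with output $y$, following the proof of Proposition~\ref{propW}. Here $\Phi^*/n^2$ and $\mu$ are $o(1)$, and $L^4/n^3\to4$.

The tree containing $\{y,L,-L\}$ has $q_\tau=(\la_4^2+o(1))n^4$ and $\Phi_V=(2+o(1))n^4$. It gives $-\la_4^2/2+o(1)$.

The four trees containing $\{x,\pm L,-1\}$, two for each sign, have
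\begin{align*}
q_\tau&=\tfrac14\la_5^2(n^4\pm2n^3L)+O(n^2L^2),\\
\Phi_V&=(1\pm L)\big(4n^3\pm6n^2L+O(nL^2)\big).
\end{align*}
Each gives $-\frac{\la_5^2}{16}\frac{n\pm L/2}{1\pm L}+o(1)$. Their sum is $-\la_5^2/8+o(1)$.

In \eqref{group} we have $h=2$, $\sigma=0$, $\Delta=1-L^2$ and $q_1,q_3=\la_4L^2+O(1)$. The error there is $o(1)$, since each $q_i$ is $O(L^2)$ and the shift changes it by $O(L)$. Expanding $\psi$ to second order by \eqref{qres}, we get $-\beta L^2/(8n)-\kappa\la_4/2+o(1)$.

With output $x$, the first two computations give the same $q_\tau$ and $\Phi_V$ to the stated order. In the third, both $h$ and the types change sign, and $\sigma=O(1)$. So the result is the same. Adding $F$, we find that in both cases the quintic part of $\sum_NY_N^{\rm c}$ equals
\begin{equation}\label{coef}
\tfrac1{24}\big(9\la_1-\la_5^2-4\la_4(\la_4+\kappa)-\beta L^2/n\big)+o(1).
\end{equation}
By hypothesis, this has modulus $\sim n^\nu$.

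We check that the parts of higher degree are $o(1)$ on these tuples. This is clear in degree at least nine and for terms containing $F$. It also holds for $M_N\Omega A^\sharp$, since $\Omega=O(L^2)$. Every other septic term has a cubic factor with three external frequencies, and a further factor $A^\sharp$, $S^\sharp$ or $B^\sharp$ of scale $\sim n$.
\begin{itemize}
\item If the cubic factor contains both $x$ and $y$, the further factor vanishes.
\item If it contains neither, it is $O(L^2)$ and cannot be $B^\sharp$. The term is $O(L^2/n^2)$.
\item If it contains exactly one, it vanishes or has $|\Delta|\gtrsim nL$. Then either it is $B^\sharp=O(n^{-1}L^{-1})$, or it is attached to $A^\sharp=O(n/(n^3L))$. The term is $O(1/L)$.
\end{itemize}

\emph{Step 3: the pendulum.} Put
\[
\theta=\arg(w_xw_Lw_{-L}\bar w_y\bar w_{-1}^2),\qquad I=\gamma(y^2|w_y|^2-x^2|w_x|^2).
\]
For $k\in\Sigma$ we have $|g_k|\ls\langle k\rangle^{-s}\sim|w_k|$. So \eqref{w}, \eqref{tune} and \eqref{act} give $\dot\theta=I+O(\La^{5/6})$.

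Only scales $N\gtrsim n$ contribute to $\dot I$. The negligible terms contribute $O(1)$. In $Y_N^{\rm p}$, the monomial left after removing the pair is real if all its frequencies lie in $\{-1,\pm L\}$. Otherwise it has a frequency outside this set and a second one different from $-1$. By \eqref{off}, these terms contribute $O(n^2n^{-2s}n^{-s}L^{-s})=O(1)$. Terms of $Y_N^{\rm c}$ with a frequency outside $\Sigma$ contribute $O(n^{\vartheta-\e})$.

By Step 2, $\dot I=c_j\sin\theta+O(1)$, where the real constant $c_j$ satisfies $|c_j|\sim|\gamma|n^{2+\nu-2s}L^{-2s}\sim n^\vartheta$. Put $\La=|c_j|^{1/2}$, and shift $\theta$ and $\theta_0$ by $\pi$ if $c_j<0$. Then
\begin{equation}\label{pend}
\dot\theta=I+O(\La^{5/6}),\qquad\dot I=\La^2\sin\theta+O(1),
\end{equation}
with $\theta(0)=\theta_0+o(1)$ and $I(0)=O(1)$.

\emph{Step 4: differences.} Compare two values of $\theta_0$, as long as both angles $\theta$ stay in $[-1,1]$. Put
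\[
\cD=n^2d,\qquad\cZ=n^s\|\de w\,1_{[n/2,2n]\setminus\Sigma}\|_0,\qquad\Theta(t)=\sup_{[0,t]}|\de\theta|.
\]
By \eqref{d1} we have $|\de\theta|+|\de I|+\cZ\ls\cD$. Also, the relative differences of
\[
|v_x^N|,\quad|v_y^N|,\quad v_{\pm L}^N,\quad v_{-1}^N,\quad v_k^N/w_k\ \ (k\in\Sigma)
\]
are $O(n^{-\e}\cD)$. In particular $n^{2s}|\de(v_x^N\overline{v_y^N})|\ls|\de\theta|+n^{-\e}\cD$. Initially $\cD(0)\sim|\de\theta_0|$ and $\de\theta(0)=(1+o(1))\de\theta_0$.

To estimate $\cK$, test its first term against a unit sequence in $H^1$. Expand each difference by the Leibniz rule, treating $v_x^N\overline{v_y^N}$ or its conjugate as one factor when it carries the two largest frequencies. At scale $N$, each kind of term is $O(N^\vartheta d)$.

By \eqref{off} and Lemma~\ref{lem2}(i), we gain $N^{-\e}$ if one of the four largest frequencies carries the test sequence or $a1_{\Sigma^c}$. Otherwise three of these four lie in $\Sigma$, which forces $N\sim n$ and $N_3\sim L$. We then also gain $n^{-\e}$ if any factor is $a1_{\Sigma^c}$, or if $\de$ does not fall on the two largest frequencies. In the remaining terms, $\de$ falls on a frequency in $[n/2,2n]\setminus\Sigma$, or on $v_x^N\overline{v_y^N}$. Hence
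\begin{equation}\label{K}
n^2\cK\ls\cD+\La^2(|\de\theta|+\cZ)\ls\La^2\cD.
\end{equation}

The same expansion reduces $\de J_x$ and $\de J_y$ to tuples in $\Sigma$, with error $O(d+\La^2n^{-2}\cZ)$. With \eqref{d3} and Step 2, this gives
\begin{equation}\label{dI}
\de\dot I=\La^2\de\sin\theta+O(\cD+\La^2\cZ).
\end{equation}

The sequence $z$ in \eqref{d2} satisfies $n^s\|z1_{[n/2,2n]}\|_0\ls n^{s-1}\La^2\cD\ls n^{-\e}\cD$. So \eqref{dw}, \eqref{d1} and \eqref{off} give $\cZ(t)\ls n^{-\e}\sup_{[0,t]}\cD$. Since $t\le\La^{-2/3}$, the estimates \eqref{gron} and \eqref{K} now give $\cD\ls\La^{4/3}\Theta$. Using \eqref{dw} once more, we get $n^s|\de w_k|\ls\La^{2/3}\Theta$ for $k=x,y$.

By \eqref{d2}, it follows that $|\de(g_k/w_k)|\ls\La^{2/3}\Theta$ for $k=x,y$. For the other $k\in\Sigma$ this difference is $O(L^2(d+\cK))=O(\Theta)$. The $\omega_k$ contribute $\de I+O(L^2d)$ to $\de\dot\theta$. Together with \eqref{dI}, this gives
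\begin{equation}\label{lin}
\de\dot\theta=\de I+O(\La^{2/3}\Theta),\qquad\de\dot I=\La^2\de\sin\theta+O(\La^{4/3}\Theta).
\end{equation}

\emph{Step 5: conclusion.} Put $\xi^\pm=\theta\pm I/\La$ and fix a small $\eta>0$. By \eqref{pend}, in the square $|\xi^\pm|\le\eta$ we have
\[
\dot\xi^\pm=\pm\La\xi^\pm+O(\eta^3\La)+o(\La).
\]
So orbits leave the square only through the sides $\xi^+=\pm\eta$, and they do so transversally. Consider the two sets of $\theta_0\in[-\eta/2,\eta/2]$ whose orbits first leave through a given side before time $\La^{-2/3}$. They are relatively open and disjoint, and each contains an endpoint. By connectedness, some $\theta_0$ has an orbit that stays in the square up to time $\La^{-2/3}$.

Compare it with $\ti\theta_0=\theta_0-\exp(-\La^{1/4})$. While the second orbit satisfies $|\ti\xi^\pm|\le2\eta$, \eqref{lin} gives
\[
|\de\dot\xi^\pm\mp\La\,\de\xi^\pm|\le\La\Theta/10,\qquad\de\xi^\pm(0)=(1+o(1))\exp(-\La^{1/4}).
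\]
Thus $|\de\xi^-|\le2\de\xi^+(0)+\Theta/10$, and so $\Theta(t)\le2\sup_{[0,t]}|\de\xi^+|$. A continuity argument shows that $\de\xi^+$ increases and that $\de\xi^+(t)\ge e^{\La t/2}\de\xi^+(0)$. Since $\La^{1/3}\gg\La^{1/4}$, the second orbit leaves the doubled square at some time $t_j\le\La^{-2/3}$.

At that time $|\de\theta|+|\de I|\gtrsim1$. Both $\theta$ and $I$ are unchanged when $v$ is translated, and $|\de\theta|+|\de I|\ls n^2d\ls n^2\|\de v\|_0$. Therefore
\[
\inf_{h\in\R}\|v(t_j)-\ti v(t_j,\cdot+h)\|_0\gtrsim n^{-2}.
\]
Let $N^*\to\infty$ along a subsequence on which $\theta_0$, $t_j$ and the solutions converge. We obtain smooth solutions $u_j,\ti u_j$ of \eqref{ren}, bounded in $H^s$, with $\|u_j(t_j)-\ti u_j(t_j)\|_0\gtrsim n^{-2}$. By interpolation, the $H^{-m}$ norm of this difference is at least $n^{-C(m)}$. The initial difference is $O(n^m\exp(-\La^{1/4}))$ in $H^m$, which decays faster than any power of $n$.\qed

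\end{document}
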